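# Games for two membranes: convergence without subsequences, and nonuniqueness for the normalized p-Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miranda and Rossi introduced two games whose values converge, along a subsequence, to solutions of a two membranes problem for two normalized $p$-Laplacians. We show that both games lead to the same force-balanced problem. We prove that this problem has a unique solution for generic loads, for all constant loads, and for loads of one sign. In these cases the whole family of values converges, and the two games have the same limit. Some restriction on the loads is necessary. In every dimension $N\ge2$ and for every $p\in(1,\infty)\setminus\{2\}$, we construct $F\in C_c^\infty$ for which the Dirichlet problem for $-\Delta_p^Nu=F$ has more than one viscosity solution. For $p>2$, the values of tug-of-war with noise with running payoff $F$ do not converge.

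## 1. Setting and results

Throughout, $N\ge2$ and $\Omega\subset\mathbb R^N$ is a bounded domain with an exterior tangent ball at each boundary point. Matrices carry the operator norm. Inequalities between pairs are componentwise, and a constant added to a pair is added to both components.

### 1.1. The games

For $p>1$ and $\xi\neq0$ put
$$
A_p(\xi)=c_p\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad c_p=\frac1{2(N+p)},\qquad L_p\varphi=\operatorname{tr}\big(A_p(D\varphi)D^2\varphi\big).
$$
Thus $L_p=c_p\Delta^N_p$, where $\Delta_p^N$ is the normalized $p$-Laplacian. The matrices $A_p(\xi)$ are uniformly positive definite, have trace less than $1$, and satisfy $|A_p(\xi)-A_p(\xi')|\le C|\xi-\xi'|/|\xi|$.

For $p>2$ and $0<\varepsilon<1$ put $\alpha_p=\frac{p-2}{N+p}$ and
$$
M_p^\varepsilon w(x)=\frac{\alpha_p}2\Big(\sup_{B_\varepsilon(x)}w+\inf_{B_\varepsilon(x)}w\Big)+\frac{1-\alpha_p}{|B_\varepsilon|}\int_{B_\varepsilon(x)}w,
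\qquad L_p^\varepsilon w=\frac{M^\varepsilon_pw-w}{\varepsilon^2}.
$$

Fix $p_1,p_2>2$, loads $f_1,f_2\in C(\overline\Omega)$, and continuous data $g_1\ge g_2$ on $\mathbb R^N\setminus\Omega$. Let $J_iw=M^\varepsilon_{p_i}w+\varepsilon^2f_i$. For $\theta\in[\frac12,1]$ define
$$
T(a,b)=\big(a+\theta(b-a)^+,\ b-\theta(b-a)^+\big).
$$
We study the pair $u^\varepsilon=(u_1^\varepsilon,u_2^\varepsilon)$ determined by
$$
u^\varepsilon=T(J_1u_1^\varepsilon,J_2u_2^\varepsilon)\ \text{ in }\Omega,\qquad u^\varepsilon=(g_1,g_2)\ \text{ outside }\Omega. \tag{1}
$$
For $\theta=1$ this is the dynamic programming principle of the first game in [MR]. For $\theta=\frac12$ it is that of the second game. In the notation of [MR], $f_1=-h_1$ and $f_2=h_2$. The solution of (1) is identified there with the value of the game; we use only (1).

### 1.2. The limit problem

Write $A_i=A_{p_i}$ for $i=1,2$, and set $A_0=\frac12(A_1+A_2)$ and $f_0=\frac12(f_1+f_2)$. Let $L_0,L_1,L_2$ be the corresponding operators.

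Differential inequalities are meant in the viscosity sense. Thus "$Lw+f\ge0$ at $x$" means that $L^+\varphi(x)+f(x)\ge0$ whenever $\varphi\in C^2$ and $w-\varphi$ has a local maximum at $x$. Here $L^+\varphi=L\varphi$ if $D\varphi\ne0$, and $L^+\varphi=\max_{|e|=1}\operatorname{tr}(A(e)D^2\varphi)$ otherwise. The reverse inequality is defined with minima.

**Definition.** Let $u_1\ge u_2$ be continuous on $\overline\Omega$. The pair is a *subsolution* if, in $\Omega$,
$$
L_2u_2+f_2\ge0\text{ everywhere},\quad L_1u_1+f_1\ge0\text{ on }\{u_1>u_2\},\quad L_0u_1+f_0\ge0\text{ on }\{u_1=u_2\}. \tag{2}
$$
It is a *supersolution* if, in $\Omega$,
$$
L_1u_1+f_1\le0\text{ everywhere},\quad L_2u_2+f_2\le0\text{ on }\{u_1>u_2\},\quad L_0u_2+f_0\le0\text{ on }\{u_1=u_2\}. \tag{3}
$$
It is a *balanced solution* if it is both and equals $(g_1,g_2)$ on $\partial\Omega$.

The first two conditions in (2) and (3) form the two membranes system of [MR, Theorem 1]. The third conditions say that the forces on the two membranes cancel where they touch.

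### 1.3. Previous results

For Lipschitz data, Miranda and Rossi [MR, Theorem 1] prove that the values of the first game converge along a subsequence to a solution of the system without the balance condition. That system has many solutions in general; see also [CDV, GMR]. For the second game they obtain the balance condition, again along a subsequence [MR, Theorem 2].

Caffarelli, De Silva and Savin [CDS, Section 4] give a viscosity formulation of the balanced problem and a comparison principle. Their setting does not include operators that are singular at critical points, such as $L_p$.

For the single equation $-L_pu=F$, uniqueness is known when $F\equiv0$ [JLM] and when $F$ has a strict sign [KMP]. To my knowledge, uniqueness for sign-changing $F$ was open for every finite $p\ne2$. For example, the regularity theory in [APR] is developed without it. For the degenerate case $p=\infty$, uniqueness can fail [PSSW] but holds generically [AS].

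### 1.4. New results

**Theorem A.** Let $p_1,p_2>2$ and $\theta\in[\frac12,1]$.

1. Every sequence $\varepsilon\to0$ has a subsequence along which $u^\varepsilon$ converges uniformly on $\overline\Omega$. Every such limit is a balanced solution.
2. There are a smallest and a largest balanced solution.
3. Call $f=(f_1,f_2)$ *good* if the balanced solution is unique for all boundary data. For good $f$, the whole family $u^\varepsilon$ converges uniformly as $\varepsilon\to0$, and the limit does not depend on $\theta$. Moreover:
   - (a) every pair of constants is good;
   - (b) every pair with $f_1f_2>0$ in $\Omega$ is good;
   - (c) for every $f$, the pair $(f_1+t,f_2+t)$ is good for all but countably many $t\in\mathbb R$, and the good pairs form a dense $G_\delta$ subset of $C(\overline\Omega)^2$.

For example, take $\Omega=B_1$, $g=0$, and constants $f_1<0<f_2$. Put $\tau_i=\frac{N+p_i-2}{N+p_i}$. The pair $u_1=u_2=s(1-|x|^2)$ solves the system of [MR, Theorem 1] for every $s\in[f_1/\tau_1,f_2/\tau_2]$. By Theorem A, both games converge to the pair with $s=(f_1+f_2)/(\tau_1+\tau_2)$.

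The exceptional set in (c) can be nonempty, even for smooth data.

**Theorem B.** Let $1<p<\infty$, $p\neq2$, and $0\in\Omega$. There is $F\in C_c^\infty(\Omega)$ with the following properties.

1. The problem $-L_pw=F$ in $\Omega$, $w=0$ on $\partial\Omega$, has at least two viscosity solutions in $C(\overline\Omega)$. Comparison fails even between a $C^\infty$ subsolution and a $C^\infty$ supersolution.
2. Let $p>2$, and let $w^\varepsilon$ be the value of tug-of-war with noise, that is, $w^\varepsilon=M_p^\varepsilon w^\varepsilon+\varepsilon^2F$ in $\Omega$ and $w^\varepsilon=0$ outside. Then
$$\liminf_{\varepsilon\to0}w^\varepsilon(0)\le0<\limsup_{\varepsilon\to0}w^\varepsilon(0).$$
3. Let $p_1=p>2$, $p_2>2$, $\theta\in[\frac12,1]$, $f=(F,0)$, and $g=(0,-K)$ with $K$ a large constant. Then the solutions of (1) do not converge as $\varepsilon\to0$.

Sections 2–4 prove Theorem A, and Sections 5–6 prove Theorem B.

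We use the following standard facts.

- A semiconvex function has a second-order Taylor expansion almost everywhere.
- *Jensen's lemma* [CIL, Lemma A.3]. Let a semiconvex $w$ have a strict local maximum at $x_0$, and let $r>0$. Then the set of $x\in B_r(x_0)$ at which $w$ plus some linear function of slope at most $r$ has a local maximum has positive measure.
- Subsolutions of the homogeneous maximal Pucci equation obey the strong maximum principle. Bounded functions satisfying both Pucci inequalities with bounded right-hand side obey interior Hölder estimates [CC, Propositions 4.9 and 4.10].

The theorem on sums and Perron's method [CIL, Theorems 3.2 and 4.1] are used only in Section 5.3.

## 2. The discrete problem

**Lemma 1.** Let $p>2$ and $\varphi\in C^2(\overline{B_\varepsilon(x)})$. Put $\xi=D\varphi(x)$, $X=D^2\varphi(x)$ and $\omega=\sup_{B_\varepsilon(x)}|D^2\varphi-X|$. Then
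$$
c_p\operatorname{tr}X+\tfrac{\alpha_p}2\min\{\lambda_{\min}(X),0\}-\omega\ \le\ L_p^\varepsilon\varphi(x)\ \le\ c_p\operatorname{tr}X+\tfrac{\alpha_p}2\max\{\lambda_{\max}(X),0\}+\omega. \tag{4}
$$
In particular $|L^\varepsilon_p\varphi(x)|\le|X|+\omega$. If $\xi\ne0$, then
$$
|L_p^\varepsilon\varphi(x)-L_p\varphi(x)|\le\omega+C\varepsilon|X|^2/|\xi|. \tag{5}
$$

*Proof.* At the cost of the error $\omega$, replace $\varphi(x+h)-\varphi(x)$ by $\Pi(h)=\xi\cdot h+\frac12Xh\cdot h$. The integral term contributes $c_p\operatorname{tr}X$. Let $h^+$ and $h^-$ maximize and minimize $\Pi$ on $\overline{B_\varepsilon}$. Comparing with the points $-h^\pm$ gives
$$Xh^-\cdot h^-\le \Pi(h^+)+\Pi(h^-)\le Xh^+\cdot h^+ .$$
This proves (4), and (4) implies (5) when $\varepsilon|X|\ge|\xi|/2$. Otherwise $D\Pi\neq0$ on $\overline{B_\varepsilon}$, so $h^\pm=\pm\varepsilon D\Pi(h^\pm)/|D\Pi(h^\pm)|$. Hence $\big|h^\pm/\varepsilon\mp\xi/|\xi|\big|\le2\varepsilon|X|/|\xi|$, and (5) follows. ∎

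The map $T$ is monotone and positively homogeneous, and it commutes with adding constants. It takes values in $\{a\ge b\}$ and fixes that set pointwise.

Let $\Omega_\varepsilon=\Omega+B_\varepsilon$. For bounded Borel pairs on $\Omega_\varepsilon$, define $\mathcal Tu=T(J_1u_1,J_2u_2)$ in $\Omega$ and $\mathcal Tu=u$ in $\Omega_\varepsilon\setminus\Omega$. This pair is again Borel, because suprema and infima over open balls are semicontinuous.

**Lemma 2.** Problem (1) has a unique bounded Borel solution on $\Omega_\varepsilon$. If bounded Borel pairs satisfy $u\le\mathcal Tu$, $v\ge\mathcal Tv$, and $u\le v$ on $\Omega_\varepsilon\setminus\Omega$, then $u\le v$. The same statements hold for the scalar equation $w=M^\varepsilon_pw+\varepsilon^2F$.

*Proof.* Let $u,v$ be any pairs with $u\le v$ outside $\Omega$ and $u\le v+m$ everywhere, where $m\ge0$. Then $\mathcal T^nu\le\mathcal T^nv+m$ for all $n$.

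Let $\Omega\subset B_R$, fix a unit vector $e$, and put $c=4^{-N}\min_i(1-\alpha_{p_i})$. The cap $\{h\cdot e>\varepsilon/2\}$ fills at least the fraction $4^{-N}$ of $B_\varepsilon$. Induction therefore gives
$$\mathcal T^nu\le\mathcal T^nv+(1-c^n)m\quad\text{on }\{x\cdot e\ge R-n\varepsilon/2\}.$$
For $n>4R/\varepsilon$ this holds everywhere. So $\mathcal T^n$ is a contraction on pairs with given exterior values, which yields existence and uniqueness.

For comparison, take the least admissible $m$. Then $u\le\mathcal T^nu\le v+(1-c^n)m$, so $m=0$. The scalar equation is the case of two identical components. ∎

The next proof uses mirror coupling, as in [LR, LP].

**Lemma 3.** For small $\varepsilon$ the pairs $u^\varepsilon$ are uniformly bounded. For every $\eta>0$ there are $C_\eta,\varepsilon_\eta>0$ such that
$$|u_i^\varepsilon(x)-u_i^\varepsilon(y)|\le4\eta+C_\eta(|x-y|+\varepsilon^2)\qquad(x,y\in\Omega_\varepsilon,\ \varepsilon<\varepsilon_\eta).$$
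The constants depend on $f$ only through a bound for $\|f\|_\infty$.

*Proof.* **Boundary estimate.** For $x_0\in\partial\Omega$ choose a ball with $\overline{B_s(z)}\cap\overline\Omega=\{x_0\}$. Put
$$\Phi(x)=s^{-\gamma}-|x-z|^{-\gamma},\qquad\text{where }\gamma>0\text{ and }(p_i-1)(\gamma+1)>N-1 . \tag{6}$$
Then $\Phi>0$ on $\overline\Omega\setminus\{x_0\}$ and $L_i\Phi\le-c<0$ on $\overline\Omega$. Take $K$ large and then $\varepsilon$ small. By (5), the ordered pairs $g(x_0)\pm(\eta+K\Phi)$ are upper and lower barriers in Lemma 2. Hence $|u_i^\varepsilon-g_i(x_0)|\le\eta+K\Phi$.

This gives the uniform bound. Covering $\partial\Omega$ by finitely many balls on which the corresponding $K\Phi$ is less than $\eta$, we also get
$$|u_i^\varepsilon(x)-u_i^\varepsilon(y)|\le4\eta+K_1|x-y|\quad\text{if }x,y\in\Omega_\varepsilon\text{ are not both in }\Omega. \tag{7}$$

**Coupling.** Let $d=\operatorname{diam}\Omega+2$ and $\Psi(r)=K_2(2dr-r^2+\varepsilon^2\mathbf 1_{r>0})$, where $K_2d\ge K_1$. Given $x\ne y$, put $r=|x-y|$ and $e=(x-y)/r$. Let $x'$ be uniformly distributed in $B_\varepsilon(x)$. Put $y'=x'$ if $x'\in B_\varepsilon(y)$. Otherwise let $y'$ be the reflection of $x'$ in the hyperplane bisecting $x$ and $y$.

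Then $y'$ is uniform in $B_\varepsilon(y)$, and $x'-y'=r'e$ with $r'\ge0$ and $\mathbb E r'=r$. If $r\le\varepsilon$, then $\mathbb P(r'=0)\ge2^{-N}$. If $r>\varepsilon$, then $r'>r+\varepsilon$ on the event $(x'-x)\cdot e>\varepsilon/2$, so $\operatorname{Var}r'\ge4^{-N}\varepsilon^2$. In both cases
$$\mathbb E\Psi(r')\le\Psi(r)-4^{-N}K_2\varepsilon^2 .$$

**Interior estimate.** Let $m$ be the supremum of $u_i^\varepsilon(x)-u_i^\varepsilon(y)-\Psi(|x-y|)$ over $i$ and $x,y\in\Omega_\varepsilon$. Take distinct $x,y\in\Omega$. Compare the suprema and the infima in $J_i$ by translation, and compare the averages by the coupling. For $K_2$ large and $i=1,2$,
$$
\begin{aligned}
J_iu_i^\varepsilon(x)-J_iu^\varepsilon_i(y)&\le m+\Psi(r)-(1-\alpha_{p_i})4^{-N}K_2\varepsilon^2+2\varepsilon^2\|f\|_\infty\\
&\le m+\Psi(r)-\varepsilon^2 .
\end{aligned}
$$
Applying $T$ gives the same bound for $u_i^\varepsilon(x)-u_i^\varepsilon(y)$. So $m$ can only be approached by pairs with $x=y$ or by pairs covered by (7). Hence $m\le4\eta$. ∎

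By the usual Arzelà–Ascoli argument, every sequence $\varepsilon\to0$ has a uniformly convergent subsequence. The limits are ordered and equal $g$ on $\partial\Omega$. For fixed $g$ and bounded $\|f\|_\infty$, they share a bound and a modulus of continuity.

## 3. Every limit is balanced

Given the first two conditions in (2), the third is equivalent to
$$\max\{L_1u_1+f_1,\ L_0u_1+f_0\}\ge0\quad\text{in all of }\Omega. \tag{8}$$
Indeed, at a contact point an upper test function for $u_1$ is also one for $u_2$. Moreover $2L_0^+=L_1^++L_2^+$, because $p_1,p_2>2$. So $L_1^+\varphi+f_1\ge0$ implies $L_0^+\varphi+f_0\ge0$ there.

It follows from (8) that subsolutions are stable under uniform convergence of the pairs and the loads. So are supersolutions, by the symmetry
$$(u_1,u_2,f_1,f_2,p_1,p_2)\mapsto(-u_2,-u_1,-f_2,-f_1,p_2,p_1),$$
which also preserves (1).

**Proof of Theorem A(1).** Let $u^\varepsilon\to u$ uniformly along a sequence. By symmetry it suffices to prove the first two conditions in (2), and (8). We may assume that all tested maxima are strict.

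Call $\varphi$ *exceptional* at $x_0$ if $D\varphi(x_0)=0$ and $D^2\varphi(x_0)$ is negative definite. If $\varphi$ is not exceptional, Lemma 1 gives
$$\limsup L^\varepsilon_{p_i}\varphi(x_\varepsilon)\le L_i^+\varphi(x_0)\quad\text{whenever }x_\varepsilon\to x_0. \tag{9}$$

*Exceptional test functions can be ignored.* Suppose $w$ is continuous, $w-\varphi$ has a strict maximum at $x_0$ on a small closed ball, and $\varphi$ is exceptional. For small $z\neq0$, let $x_z$ maximize $w-\varphi(\cdot-z)$ on that ball. Then $x_z\to x_0$ as $z\to0$. Since $w(x_0+z)<w(x_0)$ and $\varphi(x_0-z)<\varphi(x_0)$, we have $x_z\ne x_0+z$. Hence $\varphi(\cdot-z)$ has nonzero gradient at $x_z$. The required inequality for $\varphi$ follows from those for its translates, by upper semicontinuity of $L_l^+$.

*The first two conditions.* We always have $u_2^\varepsilon\le J_2u_2^\varepsilon$. Near a point where $u_1>u_2$, we have $J_1u_1^\varepsilon>J_2u_2^\varepsilon$ for small $\varepsilon$, and hence $u_1^\varepsilon=J_1u^\varepsilon_1$. Evaluate these relations at points where $u_i^\varepsilon-\varphi$ is within $\varepsilon^3$ of its local supremum, and use (9). This gives the first two conditions in (2).

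*Condition (8).* We use a perturbed test function, in the spirit of [E]. Let $u_1-\varphi$ have a strict maximum at $x_0$ on a small closed ball $B$, with $\varphi$ not exceptional. Put $e_i=-L_i^+\varphi(x_0)-f_i(x_0)$. If (8) fails, then $e_1>0$ and $e_1+e_2>0$.

Choose $d\ge0$ with $-e_2<\theta d<e_1$, and put $k=e_1-e_2-d$. For some $\eta>0$,
$$T(-e_1,-k-e_2)=(-e_1+\theta d,\ -k-e_2-\theta d)\le(0,-k)-\eta .$$
Let $\varphi^\varepsilon=(\varphi,\varphi-k\varepsilon^2)$ and $m_\varepsilon=\sup_B\max_i(u_i^\varepsilon-\varphi_i^\varepsilon)$. Let $x_\varepsilon$ attain this supremum up to $\varepsilon^3$. The function being maximized converges uniformly to $u_1-\varphi$, so $x_\varepsilon\to x_0$. By (1) and (9),
$$
\begin{aligned}
u^\varepsilon(x_\varepsilon)&\le m_\varepsilon+\varphi(x_\varepsilon)+\varepsilon^2T(-e_1,-k-e_2)+o(\varepsilon^2)\\
&\le m_\varepsilon+\varphi^\varepsilon(x_\varepsilon)-\eta\varepsilon^2+o(\varepsilon^2).
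\end{aligned}
$$
This contradicts the choice of $x_\varepsilon$. ∎

## 4. Comparison and uniqueness

**Proposition 4.** Let $u$ be a subsolution with loads $f$, and let $v$ be a supersolution with loads $f'$. Suppose $u\le v$ on $\partial\Omega$, and that one of the following holds:

- (i) $f_i<f_i'$ in $\Omega$ for $i=1,2$;
- (ii) $f=f'$ is a pair of constants.

Then $u\le v$ in $\Omega$.

The use of translations below follows an idea of Barles and Busca [BB].

*Proof.* Suppose that $m_0=\max_i\max_{\overline\Omega}(u_i-v_i)>0$. Let $\Sigma\subset\Omega$ be the compact set where $\max_i(u_i-v_i)=m_0$, and fix an open set $G$ with $\Sigma\subset G\Subset\Omega$. Define
$$
\bar u_i(x)=\max_{y\in\overline\Omega}\Big(u_i(y)-\frac{|x-y|^2}{2\delta}\Big),\qquad
\underline v_i(x)=\min_{y\in\overline\Omega}\Big(v_i(y)+\frac{|x-y|^2}{2\delta}\Big),
$$
$$
w_z(x)=\max_i\big(\bar u_i(x+z)-\underline v_i(x)\big),\qquad m(z)=\max_{\overline G}w_z .
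$$
Both convolved pairs are ordered. Fix $\delta$ and $r_0$ so small that the following hold for $|z|<r_0$.

- The maximum $m(z)$ is not attained on $\partial G$.
- For $x\in\overline G$, all optimal points $x^*$ for $\bar u_i(x+z)$ and $y^*$ for $\underline v_j(x)$ lie in $\Omega$, and $f_l(x^*)\le f_l'(y^*)$ for $l=0,1,2$.

**Step 1: $m$ is constant on $B_{r_0}$.** Fix $z$. For small $\eta>0$, the function $w_z+\eta|x|^2$ attains its maximum over $\overline G$ at some $x_\eta\in G$. Apply Jensen's lemma to $w_z+\eta|x|^2-|x-x_\eta|^4$. We obtain a point $x=x(\eta)\in G$ with the following properties.

- $w_z(x)\to m(z)$ as $\eta\to0$.
- The four functions $\bar u_i(\cdot+z)$ and $\underline v_i$ have second-order expansions at $x$.
- If $\bar u_1=\bar u_2$ at $x+z$, their expansions agree, and likewise for $\underline v_1,\underline v_2$ at $x$. (This holds at density points of the coincidence sets, so it excludes only a null set.)
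- For each index $i$ attaining $w_z(x)$, the jets $(\xi,X)$ of $\bar u_i$ at $x+z$ and $(\xi',Y)$ of $\underline v_i$ at $x$ satisfy
$$|\xi-\xi'|\le C\eta,\qquad -\delta^{-1}I\le X\le Y-\eta I. \tag{10}$$

As usual, $(\xi,X)$ is a superjet of $u_i$ at every optimal point $x^*$. For $v_i$ we need a sharper fact. At an optimal point $y^*$ we have $\xi'=(x-y^*)/\delta$, and
$$
\begin{aligned}
v_i(y^*+h)&\ge\underline v_i\big(x+h+\tfrac\delta2Yh\big)-\tfrac1{2\delta}\big|x-y^*+\tfrac\delta2Yh\big|^2\\
&=v_i(y^*)+\xi'\cdot h+\tfrac12\big(Y+\tfrac{3\delta}4Y^2+\tfrac{\delta^2}4Y^3\big)h\cdot h+o(|h|^2).
\end{aligned}
$$
Since $Y\ge-\delta^{-1}I$, it follows that $(\xi',Y+\frac\delta2Y^2)$ is a subjet of $v_i$ at $y^*$.

We now choose $i$ and an index $l$ such that the inequalities for $L_l$ apply to both jets. Let $d_u=(\bar u_1-\bar u_2)(x+z)$ and $d_v=(\underline v_1-\underline v_2)(x)$.

- *If $d_u>0$ and $d_u\ge d_v$,* take $i=l=1$. Here $u_1(x^*)>u_2(x^*)$, since otherwise $d_u=0$.
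- *If $d_v>0$ and $d_v\ge d_u$,* take $i=l=2$. Here $v_1(y^*)>v_2(y^*)$.
- *If $d_u=d_v=0$,* both indices attain $w_z(x)$ and have the same jets. Take $x^*$ optimal for $\bar u_2$ and $y^*$ optimal for $\underline v_1$. Each of these points is optimal for both components and is a contact point of its pair. Take $l=0$.

Suppose $|\xi|\ge\lambda>0$ along a sequence $\eta\to0$. Then (2), (3) and (10) give
$$
\begin{aligned}
0\le f_l'(y^*)-f_l(x^*)&\le\operatorname{tr}\big(A_l(\xi)X\big)-\operatorname{tr}\big(A_l(\xi')(Y+\tfrac\delta2Y^2)\big)\\
&\le-c\eta+\frac{C\eta}{\lambda}|Y|-c\delta|Y|^2\ \le\ -c\eta+\frac{C\eta^2}{\lambda^2\delta}.
\end{aligned}
$$
This is impossible for small $\eta$. Hence $\xi\to0$ as $\eta\to0$.

By semiconvexity of $\bar u_i$, for $z'\in B_{r_0}$,
$$m(z')\ge w_z(x)+\xi\cdot(z'-z)-\frac{|z'-z|^2}{2\delta}.$$
Let $\eta\to0$, and then exchange $z$ and $z'$. We get $|m(z)-m(z')|\le|z-z'|^2/(2\delta)$, so $m$ is constant.

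**Step 2: if $u_i(x)-v_i(x)=m_0$, then $u_i$ has a local maximum and $v_i$ has a local minimum at $x$.** First let $x\in G$ satisfy $\bar u_i(x)-\underline v_i(x)=m(0)$. By Step 1, $\bar u_i(x+z)\le\bar u_i(x)$ and $\underline v_i(x-z)\ge\underline v_i(x)$ for small $z$.

The paraboloids realizing the two convolutions at $x$ therefore have zero gradient there. So both optimal points equal $x$, which gives $u_i(x)=\bar u_i(x)$ and $v_i(x)=\underline v_i(x)$. Since $u_i\le\bar u_i$ and $v_i\ge\underline v_i$, the local extremum properties pass to $u_i$ and $v_i$, and $m(0)=m_0$. In particular, every $(x,i)$ with $u_i(x)-v_i(x)=m_0$ is of the kind just considered.

**Step 3: conclusion.** Let $x\in\Sigma$. Consider the same three cases, now with $d_u=(u_1-u_2)(x)$ and $d_v=(v_1-v_2)(x)$. By Step 2 we may test with constants, which gives $f_l(x)\ge0\ge f_l'(x)$. This contradicts (i).

Under (ii) we get $f_l=0$. We show that $x$ is an interior point of $\Sigma$.

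If $l\in\{1,2\}$, the strong maximum principle makes $u_l$ and $v_l$ constant near $x$, as required.

If $l=0$, both indices attain $m_0$ at $x$. Testing $u_2$ with a constant gives $f_2\ge0$, so $f_1=-f_2\le0$. By (8), $u_1$ is a subsolution of the homogeneous maximal Pucci equation, so it is constant near $x$. Symmetrically, $v_2$ is constant near $x$. If $f_1<0$, the second condition in (2) forces $u_2=u_1$ near $x$. If $f_1=0$, then $f_2=0$, and $u_2$ is constant near $x$ by the strong maximum principle. In both cases $u_2-v_2=m_0$ near $x$.

Thus $\Sigma$ is nonempty, compact and open in $\mathbb R^N$, which is impossible. ∎

**Proof of Theorem A(2) and A(3).** Fix $f$ and $g$. By part (1), for each $t\in\mathbb R$ we may choose a balanced solution $u^t$ with loads $f+t$ that is a limit of solutions of (1). By Proposition 4, $u^t$ is nondecreasing in $t$. By Lemma 3, the one-sided limits $u^{t-}$ and $u^{t+}$ are uniform. By stability they are balanced solutions with loads $f+t$. By Proposition 4, every balanced solution with these loads lies between them. Taking $t=0$ proves (2).

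The convergence statement in (3) follows from (1), because the balanced problem does not involve $\theta$.

Statement (a) is Proposition 4(ii).

For (b), the loads are either both positive or both negative throughout $\Omega$. Let $u,v$ be balanced solutions. Take $0<\lambda<1$ in the first case and $\lambda>1$ in the second. Then $\lambda u-|\lambda-1|\,\|u\|_\infty$ is a subsolution with loads $\lambda f<f$, and it lies below $v$ on $\partial\Omega$. Hence it lies below $v$ in $\Omega$. Let $\lambda\to1$, and then exchange $u$ and $v$.

For (c) we use a monotonicity argument, as in [AS]. The nondecreasing function $t\mapsto\int_\Omega(u_1^t+u_2^t)$ has only countably many jumps. At every other $t$ we have $u^{t-}=u^{t+}$, so the solution is unique.

Take the union of these exceptional sets over a countable dense set $\mathcal G$ of ordered pairs in $C(\partial\Omega)^2$, and let $t$ lie outside it. Let $v$ be a balanced solution with loads $f+t$ and arbitrary boundary data $g'$. For $g\in\mathcal G$, Proposition 4 gives
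$$u^{t-}-\|g-g'\|_{C(\partial\Omega)}\le v\le u^{t+}+\|g-g'\|_{C(\partial\Omega)} .$$
Two such solutions therefore differ by at most $2\|g-g'\|_{C(\partial\Omega)}$. Since $\mathcal G$ is dense, $f+t$ is good. In particular the good pairs are dense.

Finally, if $\|f'-f\|_\infty<s$, then all solutions with data $(f',g)$ lie between $u^{-s}$ and $u^s$. So the set of loads whose extremal solutions differ by less than $1/n$ is open. The good pairs are the intersection of these sets over $n\in\mathbb N$ and $g\in\mathcal G$. ∎

## 5. Nonuniqueness

Fix $p\in(1,\infty)\setminus\{2\}$, and drop it from the notation $A,L,L^\varepsilon,M^\varepsilon$.

The construction starts from a compactly supported radial function $\psi$ with $\int(-L\psi)>0$. A sum $V$ of small disjoint copies of $\psi$ is then a supersolution for an oscillating load with positive local averages. On a background much steeper than these copies, $L$ is almost linear and responds to those averages. This lets the same load support a subsolution $U$ that is positive at the origin, where the copies accumulate.

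### 5.1. The periodic cell

Take $\rho\in C_c^\infty((\frac18,\frac14))$ with $0\le\rho\le1$, $\rho'\le1$ and $\rho\not\equiv0$. Put
$$\psi(y)=-\operatorname{sgn}(p-2)\int_{|y|}^\infty\rho(s)\,ds .$$
Then $\psi\in C_c^\infty(B_{1/4})$. Since $\rho\ge0$, we have $(\rho')^2\le2\|\rho''\|_\infty\rho$, and hence $|D^2\psi|^2\le C|D\psi|$.

We set $L\varphi=0$ at points where both $D\varphi$ and $D^2\varphi$ vanish. This agrees with both viscosity envelopes. For $p>2$, Lemma 1 now gives
$$|L^\varepsilon\psi-L\psi|\le C\varepsilon\quad\text{on }\mathbb R^N. \tag{11}$$

Writing $\psi'$ for the radial derivative, we have
$$-L\psi=c_p\Big(-(p-1)\Delta\psi+(p-2)(N-1)\frac{\psi'}{|y|}\Big).$$
This function is smooth, and
$$\int_{\mathbb R^N}(-L\psi)=c_p|p-2|(N-1)\int_{\mathbb R^N}\frac{\rho(|y|)}{|y|}\,dy>0 .$$
Let $b^+$ be the $\mathbb Z^N$-periodic extension of $-L\psi$ from $[-\frac12,\frac12]^N$. Write $\langle b\rangle$ for the mean of a periodic function $b$. If $p<2$, put $b^-=b^+$.

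If $p>2$, we make two further choices for use in Section 6. Define
$$\mu(b)=\frac{\alpha_p}2(\max b+\min b)+(1-\alpha_p)\langle b\rangle .$$
The conditions $\rho\le1$ and $\rho'\le1$ bound $b^+$ from below, independently of $\rho$. They allow $\min\rho'$ to be arbitrarily negative, which makes $\max b^+$ arbitrarily large. So we may choose $\rho$ with $\mu(b^+)>0$.

Obtain $b^-$ by subtracting from $b^+$ a smooth nonnegative periodic bump of mean less than $\langle b^+\rangle$. If the bump is tall enough, then $\mu(b^-)<0$. In summary,
$$b^-\le b^+,\qquad\langle b^\pm\rangle>0,\qquad\text{and, if }p>2,\quad\mu(b^-)<0<\mu(b^+). \tag{12}$$

For $|e|=1$ define the correctors
$$\chi^\pm(y,e)=\sum_{k\in\mathbb Z^N\setminus\{0\}}\frac{\widehat{b^\pm}(k)}{4\pi^2A(e)k\cdot k}\exp(2\pi ik\cdot y).$$
They are real, smooth in $(y,e)$, periodic in $y$, and satisfy
$$\operatorname{tr}\big(A(e)D_y^2\chi^\pm\big)=\langle b^\pm\rangle-b^\pm. \tag{13}$$

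### 5.2. The functions $F$, $U$ and $V$

Fix the following objects.

- Cutoffs $\zeta\in C_c^\infty(\{1<|x|<4\})$ and $\tilde\zeta\in C_c^\infty(\{\frac12<|x|<5\})$ with values in $[0,1]$, such that $\zeta=1$ for $2\le|x|\le3$ and $\tilde\zeta=1$ for $1\le|x|\le4$.
- A smooth, radial, nonincreasing function $\phi$ with $\phi=1$ for $|x|\le2$ and $\phi=|x|^{-\gamma}$ for $|x|\ge3$. Here $\gamma>0$ and $(p-1)(\gamma+1)>N-1$, so $L\phi>0$ for $|x|\ge3$.
- A number $\kappa>0$ with $\kappa\|D^2\phi\|_\infty<\langle b^-\rangle$. If $p>2$, we also require $\kappa\|D^2\phi\|_\infty<\mu(b^+)$.
- A ball $B_{R_0}\subset\Omega$ centred at $0$.

Put
$$r_j=4^{-j},\qquad a_j=\exp(-j^2),\qquad S_j=\{r_j\le|x|<4r_j\},\qquad\zeta_j(x)=\zeta(x/r_j).$$
For $4^n\le j<4^{n+1}$ put
$$\ell_j=\exp(-8^n),\qquad(b_j,\chi_j)=\begin{cases}(b^+,\chi^+)&n\text{ even},\\(b^-,\chi^-)&n\text{ odd}.\end{cases}$$
Then $\frac18j^{3/2}\le\log(1/\ell_j)\le j^{3/2}$.

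All sums over $j$ start at a large index $j_0$. Constants $c,C>0$ do not depend on $j$ or $j_0$. We write $E_j$ for any quantity bounded in absolute value by $C^ja_j\ell_j^{1/4}$. The scales are chosen so that
$$E_j=o(a_{j+3}),\qquad a_{j+1}=o(a_j),\qquad a_j/a_{j+1}\le C^j,\qquad\sum_ja_j\ell_j^{-k}<\infty\ \text{ for all }k. \tag{14}$$

Define
$$
\begin{aligned}
F_j(x)&=a_j\zeta_j(x)\,b_j(x/\ell_j),&\sigma(x)&=\sum_ja_{j+3}\,\tilde\zeta(x/r_j),\\
V_j(x)&=a_j\ell_j^2\sum_{z\in\mathbb Z^N}\zeta_j(\ell_jz)\,\psi(x/\ell_j-z),\qquad&P(x)&=\kappa\sum_ja_jr_j^2\,\phi(x/r_j),\\
Z_j(x)&=a_j\ell_j^2\,\zeta_j(x)\,\chi_j(x/\ell_j,\,x/|x|).
\end{aligned}
$$
Let $P_0$ be the value of $P$ on $\partial B_{R_0}$, and set
$$F=\sum_jF_j-\sigma,\qquad V=\sum_jV_j,\qquad U=P-P_0+\sum_jZ_j .$$

By (14), all these series converge in every $C^k$. So $F,U,V$ are smooth. At the origin, $F$, $V$, and all derivatives of $U$ and $V$ of positive order vanish.

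For $j_0$ large, the supports of $F_j,V_j,Z_j$ lie in $S_j$, at distance at least $cr_j$ from $\partial S_j$. Also $F\in C_c^\infty(B_{R_0})$, and
$$a_{j+3}\le\sigma\le3a_{j+2}\quad\text{on }S_j, \tag{15}$$
$$U\le0=V\ \text{ outside }\Omega,\qquad U(0)>0=V(0). \tag{16}$$

**Lemma 5.** If $j_0$ is large, then $D^2U$ vanishes wherever $DU$ does, the same holds for $V$, and
$$LU+F\ge0\ge LV+F\quad\text{in }\mathbb R^N .$$
If $p>2$, then also
$$L^\varepsilon U+F\ge0\ge L^\varepsilon V+F$$
on $S_j$ whenever $\varepsilon\le\ell_j^2$, and on $\Omega\setminus B_{4r_{j_0}}$ for all small $\varepsilon$.

*Proof.* **The function $V$ on $S_j$.** Given $x\in S_j$, choose $z\in\mathbb Z^N$ with $x/\ell_j-z\in[-\frac12,\frac12]^N$. On $B_{\ell_j/4}(x)$ we have $V=a_j\ell_j^2\zeta_j(\ell_jz)\psi(\cdot/\ell_j-z)$. So the claim about critical points follows from the same property of $\psi$.

Since $|\zeta_j(\ell_jz)-\zeta_j(x)|\le C\ell_j/r_j$ and $b_j\le b^+$,
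$$LV(x)=-a_j\zeta_j(x)b^+(x/\ell_j)+E_j\le-F_j(x)+E_j .$$
Thus $LV+F\le-a_{j+3}+E_j<0$. If $\varepsilon\le\ell_j^2$, then (11) and scaling show that $L^\varepsilon V-LV=O(a_j\varepsilon/\ell_j)=E_j$. So the discrete inequality holds too.

**The function $U$ on $S_j$.** On $B_{5r_j}$, the terms of $P$ with index less than $j$ are constant. Hence
$$|D^kP|\le Ca_jr_j^{2-k}\quad\text{on }B_{5r_j},\qquad k=1,2,3. \tag{17}$$

Let $x\in S_j$, and consider the contribution of each term of $P$ to $\operatorname{tr}(A(x)D^2P)$. The term with index $j$ can contribute negatively only where $\zeta_j=1$. Each term with larger index contributes positively, and the term with index $j+1$ contributes at least $ca_{j+1}$. Using the choice of $\kappa$, and the fact that all terms are radially nonincreasing, we get
$$\operatorname{tr}(A(x)D^2P)+a_j\zeta_j\langle b_j\rangle\ge ca_{j+1},\qquad|DP|\ge ca_{j+1}r_{j+1}\ge C^{-j}a_j. \tag{18}$$

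Direct differentiation gives
$$|DZ_j|\le Ca_j\ell_j,\qquad D^2Z_j=a_j\zeta_jD_y^2\chi_j+O(a_j\ell_j/r_j),\qquad|D^3Z_j|\le Ca_j/\ell_j .$$
In particular $|DZ_j|\le C^j\ell_j|DP|$. Since $A(DP)=A(x)$, for large $j_0$ we obtain
$$|DU|\ge C^{-j}a_j,\qquad|A(DU)-A(x)|\le C^j\ell_j,\qquad|D^2U|\le Ca_j .$$
By (13),
$$LU=\operatorname{tr}(A(x)D^2P)+a_j\zeta_j\langle b_j\rangle-F_j+E_j .$$
Therefore $LU+F\ge ca_{j+1}-3a_{j+2}+E_j>0$. If $\varepsilon\le\ell_j^2$, then (5) bounds $|L^\varepsilon U-LU|$ by $C\varepsilon a_j/\ell_j+C^j\varepsilon a_j$, which is again of type $E_j$.

**The remaining points.** At the origin, $LU=LV=F=0$.

For $|x|\ge4r_{j_0}$, we have $V=0$ and $U=P-P_0$ on a ball of fixed radius around $x$, and $F(x)=-\sigma(x)\le0$. This settles the claims for $V$. In this region $DU\ne0$ and $LU>0$. Where $\sigma\ne0$ we have $|x|\le5r_{j_0}$, and so $LU\ge ca_{j_0}>a_{j_0+3}\ge\sigma$. Thus $LU+F>0$. The discrete inequality for small $\varepsilon$ follows from (5) and compactness. ∎

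### 5.3. Proof of Theorem B(1)

By Lemma 5, $U$ is a smooth viscosity subsolution and $V$ is a smooth viscosity supersolution of $-Lw=F$. By (16) they violate comparison.

To obtain two solutions, let $W\in\{U,V\}$ and $0<\lambda\le1$, and consider
$$\lambda(w-W)-Lw=F\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega. \tag{19}$$
Since $\lambda>0$, this equation has a comparison principle. To see this, double variables with a multiple of $|x-y|^4$. At a maximum with $x\neq y$, the theorem on sums gives equal nonzero gradients and matrices $X\le Y$. At a maximum with $x=y$, it gives $X\le0\le Y$. In both cases the second-order terms have the required sign.

Let $\Phi$ be as in (6), with $p$ in place of $p_i$. At each boundary point the functions $\pm K\Phi$ are barriers for (19), with $K$ independent of $\lambda$. Perron's method gives a solution $w_\lambda\in C(\overline\Omega)$. By comparison, $w_\lambda\ge U$ if $W=U$, and $w_\lambda\le V$ if $W=V$.

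The barriers and the interior Hölder estimate make the $w_\lambda$ uniformly bounded and equicontinuous on $\overline\Omega$. Let $\lambda\to0$ along subsequences. We obtain solutions $w^+\ge U$ and $w^-\le V$ of $-Lw=F$ with zero boundary values. By (16), $w^+(0)>0\ge w^-(0)$. ∎

## 6. Nonconvergence of the games

Let $p>2$. For large $n$ put
$$J=4^n,\qquad\varepsilon=\varepsilon_n=\ell_{J-1}^2=\ell_J^{1/4}.$$
This step size is much smaller than the period of the load on every shell $S_j$ with $j<J$, and much larger than the period on $S_J$. We show that on $S_J$ the game responds to $\mu(b_J)$, whose sign alternates with $n$.

Fix $q\in C_c^\infty(B_3)$ with $q(x)=|x|^2$ on $\overline{B_2}$. Put
$$\beta=\sqrt{a_Ja_{J+1}},\qquad Q(x)=\beta r_J^2\,q(x/r_J).$$
Then $a_{J+1}=o(\beta)$ and $\beta=o(a_J)$ as $n\to\infty$. Define
$$
\begin{aligned}
n\text{ even:}&\qquad W=P-P_0+Q,&w&=W+\sum_{j<J}Z_j+\varepsilon^2F_J;\\
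n\text{ odd:}&\qquad W=-Q,&w&=W+\sum_{j<J}V_j+\varepsilon^2F_J.
\end{aligned}
$$

**Lemma 6.** For large $n$, we have $L^\varepsilon w+F\ge0$ in $\Omega$ if $n$ is even, and $L^\varepsilon w+F\le0$ in $\Omega$ if $n$ is odd.

*Proof.* If $|x|\ge4r_J$, then on $B_\varepsilon(x)$ the function $w$ equals $U$ (for even $n$) or $V$ (for odd $n$). Since $\varepsilon\le\ell_j^2$ for all $j<J$, Lemma 5 applies.

Now let $|x|<4r_J$. On $B_\varepsilon(x)$ we have $w=W+\varepsilon^2F_J$. By (17), $|DW|\le Ca_J$ and $|D^3W|\le C^Ja_J$ there. We claim that
$$M^\varepsilon w(x)=M^\varepsilon W(x)+\varepsilon^2\big(a_J\zeta_J(x)\mu(b_J)+E_J\big). \tag{20}$$

First replace $\zeta_J$ on $B_\varepsilon(x)$ by the constant $\zeta_J(x)$. This costs $O(\varepsilon^3a_J/r_J)=\varepsilon^2E_J$. Put $t=\varepsilon^2a_J\zeta_J(x)\ge0$. Every point of $B_\varepsilon(x)$ lies within $C\ell_J$ of a period cube of $b_J(\cdot/\ell_J)$ contained in $B_\varepsilon(x)$. Hence
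$$\sup_{B_\varepsilon(x)}\big(W+t\,b_J(\cdot/\ell_J)\big)=\sup_{B_\varepsilon(x)}W+t\max b_J+O(a_J\ell_J),$$
and similarly for the infimum. The average of $b_J(\cdot/\ell_J)$ over $B_\varepsilon(x)$ is $\langle b_J\rangle+O(\ell_J/\varepsilon)$. Since $\ell_J=\varepsilon^4$, this proves (20).

Subtract $w(x)=W(x)+\varepsilon^2F_J(x)$ from (20) and divide by $\varepsilon^2$. We get
$$L^\varepsilon w+F=L^\varepsilon W+a_J\zeta_J\,\mu(b_J)+(F-F_J)+E_J\quad\text{on }B_{4r_J}. \tag{21}$$
On this ball $F-F_J=O(a_{J+1})$. The error $\omega$ in Lemma 1, applied to $W$, is of type $E_J$.

**Even $n$.** Here $\mu(b_J)=\mu(b^+)>0$.

- If $|x|\le2r_J$, then $D^2W(x)=2\beta I+O(a_{J+1})$. By (4), the right side of (21) is at least $c\beta-Ca_{J+1}+E_J>0$.
- If $2r_J\le|x|\le3r_J$, then $\zeta_J(x)=1$ and $|L^\varepsilon W|\le(\kappa\|D^2\phi\|_\infty+o(1))a_J$. The right side of (21) is positive by the choice of $\kappa$.
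- If $3r_J\le|x|<4r_J$, then $W=P-P_0$ near $x$ and $LP(x)\ge ca_J$. By (5), (17) and (18), $L^\varepsilon W\ge ca_J+E_J$. So the right side of (21) is positive.

**Odd $n$.** Here $\mu(b_J)=\mu(b^-)<0$.

- If $|x|\le2r_J$, then $D^2W(x)=-2\beta I$. By (4), the right side of (21) is at most $-c\beta+Ca_{J+1}+E_J<0$.
- If $2r_J\le|x|\le3r_J$, it equals $a_J\mu(b^-)+O(\beta)<0$.
- If $3r_J\le|x|<4r_J$, then $D^2W(x)=0$ and $F-F_J=-\sigma$. By (4) and (15), it is at most $-a_{J+3}+E_J<0$. ∎

**Proof of Theorem B(2) and B(3).** For large even $n$, the function $w$ is a discrete subsolution, and $w=U\le0$ outside $\Omega$. Lemma 2 gives
$$w^{\varepsilon_n}(0)\ge w(0)=U(0)>0 .$$
For large odd $n$, $w$ is a discrete supersolution that vanishes outside $\Omega$. Hence
$$w^{\varepsilon_n}(0)\le w(0)=0 .$$
Since $U(0)$ does not depend on $n$, this proves (2).

By Lemma 3, there is $K$ with $|w^\varepsilon|\le K$ for all small $\varepsilon$. The ordered pair $(w^\varepsilon,-K)$ then solves (1) with $f=(F,0)$ and $g=(0,-K)$, for every $\theta$ and every $p_2>2$. By Lemma 2 it equals $u^\varepsilon$, and (3) follows from (2). ∎
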